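\documentclass[twoside,11pt]{amsart}
\usepackage{amssymb}

\def\ep{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ini}{{\rm in}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Convergence of Gaussian beam superpositions]
{Convergence of Gaussian beam superpositions from Taylor's formula
in the beam width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Superpositions of Gaussian beams approximate high frequency solutions of
the Schr\"odinger equation even after caustics have formed. Liu and
Ralston proved that the phase space based superposition of order $k$ has
an $L^2$ error of size $\ep^{\frac k2-\frac n4}$ in dimension $n$. We give
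a short, self-contained proof of their theorem. In a frame moving with the
ray, a beam of order $k$ is obtained by discarding the $k^{th}$ and higher
powers of the beam width $\sqrt\ep$ from its phase and amplitude. One
application of Taylor's formula in the width then controls both the
initial error and the evolution error. Two further lemmas improve the rate
to $\ep^{\lceil k/2\rceil}$ in every dimension, caustics included.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider the semi-classical Schr\"odinger equation
\begin{equation}\label{pp}
P\psi:=-i\ep\partial_t\psi-\frac{\ep^2}{2}\Delta\psi+V(y)\psi=0,
\quad (t,y)\in[0,T]\times\R^n,
\end{equation}
with oscillatory data
\begin{equation}\label{ini}
\psi(0,y)=\psi_\ini(y):=A_\ini(y)e^{iS_\ini(y)/\ep}.
\end{equation}
Here $0<\ep\le1$, the functions $V$ and $S_\ini$ are real and smooth, and
$A_\ini\in C_0^\infty(\R^n)$ has support $K\neq\emptyset$. No growth
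condition is imposed on $V$. We ask only that the objects being compared
exist: the classical rays issuing from $K$ are defined up to time $T$, and
$\psi(t)=e^{-itH/\ep}\psi_\ini$ for a self-adjoint extension $H$ of
$-\frac{\ep^2}{2}\Delta+V$ from $C_0^\infty(\R^n)$.

The WKB approximation to this problem fails at caustics. A Gaussian beam
\cite{Ralston82} has a complex phase, stays within a distance of order
$\sqrt\ep$ of one ray, and passes through caustics unharmed. Liu and
Ralston \cite{LR} recover $\psi$ from beams of order $k\ge1$ computed in
phase space, by the formula
\begin{equation}\label{sol1}
\psi_k^\ep(t,y)=Z\int_{\Omega(t)}\psi_{kPGB}(t,y,X)\,\delta(w(t,X))\,dX,
\quad Z=(2\pi\ep)^{-n/2}.
\end{equation}
In this formula $\psi_{kPGB}(t,\cdot,X)$ is the beam whose ray is at
$X=(x,p)$ at time $t$. The function $w$ and the domain $\Omega(t)$ are
carried by the Hamiltonian flow, starting from
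$w(0,X)=p-\nabla S_\ini(x)$ and from a domain $\Omega(0)$ which lies over
$K$ and contains the graph of $\nabla S_\ini|_K$. The flow preserves
volume, so pulling the integral back to $t=0$ and integrating out the
delta function gives
\begin{equation}\label{sol2}
\psi_k^\ep(t,y)=Z\int_K\psi_{kGB}(t,y;x)\,dx,
\end{equation}
where $\psi_{kGB}(\cdot,\cdot\,;x)$ is the beam starting at
$(x,\nabla S_\ini(x))$. Its definition is recalled in \S2. The main
theorem of \cite{LR} (Theorem 6.2 in the arXiv version) states that, for
small $\ep$,
\begin{equation}\label{est1}
\|(\psi_k^\ep-\psi)(t,\cdot)\|_{L^2}\lesssim|K|\,\ep^{\frac k2-\frac n4},
\quad t\in[0,T].
\end{equation}
Throughout, $|K|$ is Lebesgue measure, and $\lesssim$ allows a constant
that is uniform in $\ep$, in $t\in[0,T]$ and in the starting point of the
beam.

The proof in \cite{LR} has two separate halves. For the evolution error,
$P\psi_{kGB}$ is expanded in powers of $\ep$, and each coefficient is
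shown to vanish to its own order on the ray. For the initial error, an
approximation theorem of Tanushev \cite{Tan08} is quoted. Liu, Runborg and
Tanushev \cite{LRT13} kept this division and improved the rate to
$\ep^{k/2}$. They did so by an oscillatory integral estimate, which splits
pairs of rays into caustic and non-caustic ones and uses a non-squeezing
lemma, bounds on the complex phase, and non-stationary phase; see also
\cite{LRY}. Their computations for the wave equation led them to
conjecture the rate $\ep^{\lceil k/2\rceil}$. This rate was obtained by
Zheng \cite{Zheng} for \eqref{pp} with $k=1$, and in \cite{LRT16} in the
maximum norm away from caustics. The underlying cancellation between
neighboring beams had been observed by Motamed and Runborg \cite{MR}.

This note has two aims:
\begin{itemize}
\item[(i)] to prove \eqref{est1} by a single elementary estimate which
covers both sources of error;
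\item[(ii)] to show that the same formulation leads quickly to
\begin{equation}\label{est2}
\|(\psi_k^\ep-\psi)(t,\cdot)\|_{L^2}\lesssim
|K|^{1/2}\ep^{\lceil k/2\rceil},\quad t\in[0,T].
\end{equation}
\end{itemize}
For (i) we take the width $h=\sqrt\ep$ as an independent variable, which
is allowed to vanish. In a moving frame stretched by $h$, the equation,
the localized data and the beam are all smooth at $h=0$. The many
truncation orders in the definition of a beam merge into one rule: compute
modulo $h^k$. The residual and the initial discrepancy of a beam therefore
vanish to order $k$ at $h=0$, and Taylor's formula bounds both. Tanushev's
theorem, the term by term analysis of the residual and separate estimates
for the cut-off are no longer needed.

The moving frame and the expansion in $\sqrt\ep$ are standard in the
theory of semi-classical wave packets, and we take them from Hagedorn
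\cite{Hag80,Hag81} and Combescure and Robert \cite{CR}. The treatment of
the Riccati equation is classical \cite{Hag80,Ralston82}. The use of the
energy estimate with Minkowski's inequality follows \cite{LR}. Our
contribution to (i) is to recognize the beams of \cite{LR}, cut-off
included, as truncations in this frame, and to draw both error bounds from
that fact. The ideas borrowed for (ii) are credited in \S4. We have not
found \eqref{est2} in the literature for odd $k\ge3$.

The paper is arranged as follows. Section 2 constructs the beams in the
moving frame, and Section 3 proves \eqref{est1}. These two sections use
nothing beyond calculus, linear algebra, basic ODE theory and the
unitarity of $e^{-itH/\ep}$. Section 4, which is not needed for
\eqref{est1}, proves \eqref{est2}.

\section{Gaussian beam Ansatz in a moving frame}

\subsection{Stretched coordinates along a ray}
Let $(q,p,S)(t,x)$ solve
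\begin{equation}\label{ray}
\dot q=p,\quad \dot p=-\nabla V(q),\quad \dot S=\tfrac12|p|^2-V(q),
\end{equation}
with initial value $(x,\nabla S_\ini(x),S_\ini(x))$. The solution exists
on $[0,T]$ for all $x$ in an open set $K'\supset K$. Put
\[
h=\sqrt\ep,\quad z=(y-q)/h,\quad \theta=S+p\cdot(y-q).
\]
To a \emph{profile} $f(t,x,z,h)$ we attach the wave packet
\[
\cT f(t,x,y)=e^{i\theta/\ep}f\big(t,x,(y-q)/h,h\big).
\]
On profiles, $\nabla$ and $\Delta$ act in $z$. The dot product of complex
vectors is bilinear.

For a smooth function $F$ on $\R^n$ define
\begin{equation}\label{sharp}
\begin{split}
F^\sharp(x,z,h)&=h^{-2}\big[F(x+hz)-F(x)-hz\cdot\nabla F(x)\big]\\
&=\int_0^1(1-s)\,z\cdot\nabla^2F(x+shz)z\,ds.
\end{split}
\end{equation}
The second form shows that $F^\sharp$ is smooth across $h=0$, and that its
$j^{th}$ Taylor coefficient in $h$ is a homogeneous polynomial in $z$ of
degree $j+2$. By \eqref{ray},
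$\partial_t\theta=-\frac12|p|^2-V(q)-\nabla V(q)\cdot(y-q)$, and the chain
rule gives
\begin{equation}\label{conj}
P\,\cT f=\ep\,\cT Nf,\quad N=-i\partial_t-\tfrac12\Delta+W,
\quad W=V^\sharp(q,z,h).
\end{equation}
The data \eqref{ini}, localized near $x$, are themselves a wave packet at
$t=0$:
\begin{equation}\label{uin}
\begin{gathered}
\psi_\ini(y)e^{-|y-x|^2/(2\ep)}=\cT u_\ini,\\
u_\ini=A_\ini(x+hz)e^{i\phi_\ini},\quad
\phi_\ini=S_\ini^\sharp(x,z,h)+\tfrac i2|z|^2.
\end{gathered}
\end{equation}

\subsection{Beams of order $k$}
The beam in \eqref{sol2} is
\[
\psi_{kGB}=\rho(y-q)\,A\,e^{i\Phi/\ep},\quad A=\sum_l\ep^lA_l,
\]
where $\rho$ is a cut-off. The function $\Phi-\theta$ is a polynomial in
$y-q$ with terms of degrees $2,\dots,k+1$. For $0\le2l<k$, $A_l$ is a
polynomial in $y-q$ of degree at most $k-1-2l$, and the other $A_l$ are
zero. The coefficients are determined by the eikonal and transport
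conditions
\begin{align}
G&:=\partial_t\Phi+\tfrac12\nabla_y\Phi\cdot\nabla_y\Phi+V
=O(|y-q|^{k+2}),\label{eik}\\
G_l&:=\big(\partial_t+\nabla_y\Phi\cdot\nabla_y
+\tfrac12\Delta_y\Phi\big)A_l-\tfrac i2\Delta_yA_{l-1}
=O(|y-q|^{k-2l}),\label{tra}
\end{align}
the latter for $0\le2l<k$. At $t=0$, $\Phi$ and $A_0$ are the Taylor
polynomials at $x$ of $S_\ini(y)+\frac i2|y-x|^2$ and $A_\ini(y)$, and
$A_l=0$ for $l\ge1$.

Now substitute $y-q=hz$ and $\ep=h^2$. Then $\Phi=\theta+\ep\phi$ and
$A=a$, where
\begin{equation}\label{poly}
\phi=\sum_{j=0}^{k-1}h^j\phi_j(t,x,z),\quad
a=\sum_{j=0}^{k-1}h^ja_j(t,x,z).
\end{equation}
Here $\phi_j$ is the part of $\Phi$ of degree $j+2$, and $a_j$ is the sum
over $l$ of the parts of $A_l$ of degree $j-2l$. Thus $\phi_j$ is a
homogeneous polynomial of degree $j+2$, and $a_j$ is a polynomial of
degree at most $j$ with the parity of $j$. The beam is
\begin{equation}\label{u}
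\psi_{kGB}=\cT u,\quad u=\rho(hz)\,a\,e^{i\phi}.
\end{equation}
The chain rule gives $G=\ep\,\cE$ and $\sum_{l\ge0}\ep^lG_l=\cF$, with
\[
\cE=\partial_t\phi+\tfrac12\nabla\phi\cdot\nabla\phi+W,\quad
\cF=\partial_ta+\nabla\phi\cdot\nabla a+\tfrac12(\Delta\phi)a
-\tfrac i2\Delta a.
\]
Write $f\equiv g$ if $\partial_h^j(f-g)=0$ at $h=0$ for all $j<k$. A term
of degree $m$ in $\ep^lG_l$ becomes $h^{m+2l}$ times a term of degree $m$
in $z$. So \eqref{eik}, \eqref{tra} and the initial conditions say exactly
that
\begin{equation}\label{cong}
\cE\equiv0,\quad \cF\equiv0,\quad
\phi|_{t=0}\equiv\phi_\ini,\quad a|_{t=0}\equiv A_\ini(x+hz).
\end{equation}

For completeness we check that the beams exist.

\begin{lem}\label{exist}
The system \eqref{cong} has a unique solution of the form \eqref{poly}. It
is smooth for $(t,x)\in[0,T]\times K'$, and ${\rm Im}\,\phi_0$ is a
positive definite quadratic form.
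\end{lem}

\begin{proof}
Write $\phi_0=\frac12z\cdot Mz$ with $M$ symmetric. The coefficient of
$h^0$ in $\cE$ vanishes if and only if $\dot M+M^2+\nabla^2V(q)=0$, and we
need $M(0)=\nabla^2S_\ini(x)+iI$. Let
\begin{equation}\label{Y}
\ddot Y=-\nabla^2V(q)Y,\quad Y(0)=I,\quad\dot Y(0)=M(0).
\end{equation}
The matrix $Y^*\dot Y-\dot Y^*Y$ is constant, and so equals $2iI$. Hence
$Yv=0$ forces $v=0$, and $M=\dot YY^{-1}$ solves the Riccati equation on
$[0,T]$. It is symmetric because $M^\top$ solves the same problem. The
same identity now reads $Y^*({\rm Im}\,M)Y=I$, so ${\rm Im}\,M>0$.

Setting the coefficients of $h^j$ in $\cE$ and $\cF$ to zero prescribes
\[
(\partial_t+Mz\cdot\nabla)\phi_j\ \ (j\ge1),\qquad
\big(\partial_t+Mz\cdot\nabla+\tfrac12{\rm Tr}\,M
-\tfrac i2\Delta\big)a_j\ \ (j\ge0)
\]
in terms of $W$, the phase coefficients already found, and
$a_0,\dots,a_{j-1}$. Solving first for the $\phi_j$ and then for the
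$a_j$, we meet only linear ODEs in the finite dimensional spaces of
polynomials described after \eqref{poly}.
\end{proof}

Since $|\phi-\phi_0|\lesssim|hz|\,|z|^2$ for $|hz|\le1$, there is $c>0$
such that
\begin{equation}\label{pos}
{\rm Im}\,\phi\ge c|z|^2\quad\text{whenever }
hz\in{\rm supp}\,\rho,\ t\in[0,T],\ x\in K,
\end{equation}
provided the support of $\rho$ is small. As in \cite{LR}, the cut-off
$\rho\in C_0^\infty(\R^n)$ is any fixed function which equals $1$ near the
origin and satisfies \eqref{pos}.

\section{Convergence of the superposition}

Call a profile \emph{localized} if it and all its derivatives in $(z,h)$
are continuous and decay faster than every power of $|z|$, uniformly for
$t\in[0,T]$, $x\in K$ and $h\in[0,1]$. Profiles such as $u_\ini$ are
considered at $t=0$ only. The superposition of a profile is
\[
\cI f(t,y)=Z\int_K\cT f(t,x,y)\,dx,
\]
so that $\psi_k^\ep=\cI u$. The following estimate is the only one we
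need.

\begin{lem}\label{taylor}
If $f$ is localized and $f\equiv0$, then $f=h^kg$ with $g$ localized, and
\[
\|\cI f(t,\cdot)\|_{L^2}\lesssim|K|\,h^{k-\frac n2}.
\]
\end{lem}

\begin{proof}
Taylor's formula gives
\[
g=\frac1{(k-1)!}\int_0^1(1-s)^{k-1}(\partial_h^kf)(t,x,z,sh)\,ds,
\]
which is localized. Since $\|\cT g\|_{L^2_y}=h^{n/2}\|g\|_{L^2_z}$ and
$Z\le h^{-n}$, Minkowski's inequality gives the bound.
\end{proof}

We apply it to the residual and to the initial discrepancy of a beam,
\[
R=Nu,\quad D=u|_{t=0}-u_\ini.
\]

\begin{lem}\label{RD}
The profiles $R$ and $D$ are localized, and $R\equiv0$, $D\equiv0$.
\end{lem}

\begin{proof}
On the supports of $u$ and $u_\ini$ the vector $hz$ is bounded. There, by
\eqref{sharp} and \eqref{poly}, every derivative of $\phi$, $a$, $W$,
$\phi_\ini$, $\rho(hz)$ and $A_\ini(x+hz)$ is bounded by a power of
$1+|z|$. Also $|e^{i\phi}|\le e^{-c|z|^2}$ on the support of $u$, and
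$|e^{i\phi_\ini}|=e^{-|z|^2/2}$. Hence $R$ and $D$ are localized.

Near any point with $h=0$ we have $\rho(hz)=1$, and therefore
\begin{equation}\label{near}
R=(\cE a-i\cF)e^{i\phi},\quad
D=(ae^{i\phi})|_{t=0}-A_\ini(x+hz)e^{i\phi_\ini}.
\end{equation}
Both are $\equiv0$ by \eqref{cong}.
\end{proof}

This brings us to the theorem of Liu and Ralston.

\begin{thm}\label{main}
Let $k\ge1$ and $T>0$. Let $\psi$ solve \eqref{pp}--\eqref{ini}, and let
$\psi_k^\ep$ be the superposition \eqref{sol1}. Then for
$0<\ep\le\ep_0:=\min(1,|K|^{2/n})$ and $t\in[0,T]$,
\[
\|(\psi_k^\ep-\psi)(t,\cdot)\|_{L^2}\lesssim
|{\rm supp}\,A_\ini|\,\ep^{\frac k2-\frac n4}.
\]
\end{thm}

\begin{proof}
The Gaussian $Ze^{-|y-x|^2/(2\ep)}$ has integral one in $x$. By
\eqref{uin} it follows that $\psi_\ini=\cI u_\ini+r$, where
\[
r(y)=\psi_\ini(y)\,Z\int_{\R^n\setminus K}e^{-|y-x|^2/(2\ep)}dx.
\]
For $x\notin K$ the function $A_\ini$ vanishes near $x$, so
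$|A_\ini(y)|\lesssim|y-x|^{k+1}$. Thus $|r|\lesssim h^{k+1}$ on $K$, and
$r=0$ elsewhere.

The function $\psi_k^\ep$ is smooth and has compact support in $y$. It
satisfies $P\psi_k^\ep=\ep\,\cI R$ by \eqref{conj}, and
$\psi_k^\ep(0)-\psi_\ini=\cI D-r$. Integrating
\[
\frac d{ds}\,e^{-i(t-s)H/\ep}\psi_k^\ep(s)=i\,e^{-i(t-s)H/\ep}\,\cI R(s)
\]
over $[0,t]$ and using unitarity, we find
\begin{equation}\label{well}
\|(\psi_k^\ep-\psi)(t)\|_{L^2}\lesssim|K|^{1/2}h^{k+1}
+\|\cI D\|_{L^2}+\int_0^t\|\cI R(s)\|_{L^2}\,ds.
\end{equation}
By Lemmas \ref{taylor} and \ref{RD}, the last two terms are
$\lesssim|K|h^{k-n/2}$. So is the first, because $h^n\le|K|$.
\end{proof}

\begin{rem}
For $k=1$ we have ${\rm Im}\,\phi\ge c|z|^2$ for all $z$, so dropping
$\rho$ changes each beam by an exponentially small amount in $L^2$. The
theorem therefore also covers the first order superposition without
cut-off, which is Theorem 4.3 of \cite{LR}.
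\end{rem}

\section{Better estimates at caustics}

The factor $\ep^{-n/4}$ comes only from Minkowski's inequality. We now
estimate the right side of \eqref{well} more carefully.

\subsection{Almost orthogonality}
Wave packets with distant centers in phase space are nearly orthogonal
\cite{CF}, and the centers of two beams stay apart even when their rays
cross. The second fact is the non-squeezing lemma of \cite{LRT13}, and the
next lemma is a form of the main estimate of that paper. In the moving
frame, the binomial theorem replaces the oscillatory integral analysis.

\begin{lem}\label{orth}
If $f$ is localized, then $\|\cI f(t,\cdot)\|_{L^2}\lesssim|K|^{1/2}$.
\end{lem}

\begin{proof}
Fix $t$ and put $F_x=\cT f(t,x,\cdot)$. Let $\Lambda$ be one of the
symmetric operators $y_j$ or $-i\ep\partial_{y_j}$, and let $\lambda_x$ be
$q_j(t,x)$ or $p_j(t,x)$ accordingly. Then $(\Lambda-\lambda_x)\cT f$
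equals $h\cT(z_jf)$ or $h\cT(-i\partial_{z_j}f)$. Consequently
$\|(\Lambda-\lambda_x)^mF_x\|_{L^2}\lesssim h^{m+n/2}$ for each $m\ge0$.
For each integer $\nu\ge0$ this gives
\[
(\lambda_x-\lambda_{x'})^\nu\langle F_x,F_{x'}\rangle
=\sum_{m=0}^\nu\binom\nu m\big\langle(\lambda_x-\Lambda)^mF_x,
(\Lambda-\lambda_{x'})^{\nu-m}F_{x'}\big\rangle=O(h^{\nu+n}).
\]
All rays from $K$ stay in one ball, on which $\nabla V$ is Lipschitz.
Gronwall's inequality, applied to \eqref{ray} backward from time $t$,
shows that $|x-x'|\lesssim\max_\Lambda|\lambda_x-\lambda_{x'}|$. Taking
$\nu=0$ and $\nu=n+1$, we obtain
\[
\|\cI f\|_{L^2}^2\lesssim h^{-2n}\int_K\int_K
h^n\Big(1+\frac{|x-x'|}h\Big)^{-n-1}dx'\,dx\lesssim|K|.\qedhere
\]
\end{proof}

\subsection{Cancellation for beams of odd order}
An odd profile gains a further power of $h$ on integration by parts in
$x$. This device is known from superpositions over the whole phase space
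\cite{SR,LL}; for beams see \cite{MR,Zheng,LRT16}. It works at caustics
because the matrix to be inverted is $Y$ from \eqref{Y}, rather than
$\partial q/\partial x$.

\begin{lem}\label{odd}
Let $b$ be an odd polynomial in $z$, independent of $h$, whose
coefficients are smooth on $[0,T]\times K'$ and vanish for $x\notin K$.
Then $\|\cI(be^{i\phi_0})(t,\cdot)\|_{L^2}\lesssim|K|^{1/2}h$.
\end{lem}

\begin{proof}
The matrix $Q=\partial q/\partial x$ solves the ODE in \eqref{Y} with
$Q(0)=I$ and $\dot Q(0)=\nabla^2S_\ini(x)$. So
$Y^\top\dot Q-\dot Y^\top Q$ is constant and equals $-iI$. Since
$\dot Y=MY$, this says that $i(\dot Q-MQ)=(Y^\top)^{-1}$. Setting
$\zeta=Y^{-1}z$, we get
\[
i(\partial_{x_j}p-M\partial_{x_j}q)\cdot z=\zeta_j.
\]
Next, $\partial_{x_j}S-p\cdot\partial_{x_j}q$ vanishes at $t=0$ and is
constant by \eqref{ray}. Hence
$\partial_{x_j}\theta=\partial_{x_j}p\cdot(y-q)$. For any polynomial
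$\sigma$ in $z$ with coefficients as in the statement, it follows that
\[
h\,\partial_{x_j}\cT(\sigma e^{i\phi_0})
=\cT\big((\zeta_j\sigma-\partial_{x_j}q\cdot\nabla\sigma)e^{i\phi_0}\big)
+h\,\cT\big(\partial_{x_j}(\sigma e^{i\phi_0})\big).
\]
The left side is the derivative of a smooth function of $x$ supported in
$K$, so its integral over $K$ is zero. By Lemma \ref{orth},
\begin{equation}\label{ibp}
\big\|\cI(\zeta_j\sigma e^{i\phi_0})
-\cI\big((\partial_{x_j}q\cdot\nabla\sigma)e^{i\phi_0}\big)\big\|_{L^2}
\lesssim|K|^{1/2}h.
\end{equation}
If $b$ has degree at most $d$, we can write $b=\sum_j\zeta_j\sigma_j$ with
$\sigma_j$ even, of degree at most $d-1$, and with coefficients of the
same kind. By \eqref{ibp} we may replace $b$ by
$\sum_j\partial_{x_j}q\cdot\nabla\sigma_j$, which is odd and of degree at
most $d-2$. After finitely many steps the polynomial is zero.
\end{proof}

\begin{thm}\label{sharpthm}
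With $\psi$ and $\psi_k^\ep$ as in Theorem \ref{main}, for $0<\ep\le1$ and
$t\in[0,T]$,
\[
\|(\psi_k^\ep-\psi)(t,\cdot)\|_{L^2}\lesssim
|{\rm supp}\,A_\ini|^{1/2}\,\ep^{\lceil k/2\rceil}.
\]
\end{thm}

\begin{proof}
Let $f$ be $R$ or $D$. By Lemmas \ref{taylor}, \ref{RD} and \ref{orth}, we
have $\|\cI f\|_{L^2}\lesssim|K|^{1/2}h^k$. Together with \eqref{well},
this settles the case of even $k$.

For odd $k$, take one more term in Taylor's formula:
$f=h^kf_k+h^{k+1}g$, with $g$ localized and
$f_k=\partial_h^kf|_{h=0}/k!$. The formulas \eqref{near} make sense for
$x\in K'$ and for $h$ of either sign. They show that $f_k=be^{i\phi_0}$,
where $b$ is a polynomial in $z$ with smooth coefficients. For
$x\notin K$ we have $a=0$ by uniqueness, and $A_\ini$ vanishes near $x$,
so $b=0$. By \eqref{sharp} and the parities in \eqref{poly}, both
expressions in \eqref{near} are unchanged under $(z,h)\mapsto(-z,-h)$.
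Hence $b$ is odd. Lemma \ref{odd}, used only at $t=0$ when $f=D$, and
Lemma \ref{orth} give $\|\cI f\|_{L^2}\lesssim|K|^{1/2}h^{k+1}$. Inserting
this in \eqref{well} completes the proof.
\end{proof}

\end{document}
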